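# The six ideals of the slice Burnside $p$-biset functor, by counting orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and $\mathbb K$ a field of characteristic zero. We give a short proof of Tounkara's description of the lattice of ideals of the slice Burnside $p$-biset functor $\mathbb K\Xi_p$. It rests on a count of the orbits of a central subgroup of order $p$, and on the construction of a common cover of two slices.

## 1. Introduction

A biset functor attaches a vector space to each finite group, together with maps of restriction, induction, inflation, deflation and transport by isomorphism. A Green biset functor also has a product, so one can ask for its ideals. For the Burnside functor in characteristic zero, Bouc answered this question by means of **B**-groups ([1], Chapter 5), and he later treated the shifted Burnside functors in the same spirit ([3]).

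The slice Burnside functor, introduced by Bouc in [2], is built from morphisms of $G$-sets. Tounkara proved that its restriction $\mathbb K\Xi_p$ to $p$-groups has exactly six ideals ([7], Theorem 8.9). That proof starts from the Möbius formula for the primitive idempotents and derives deflation constants $\mathrm m_{G,S,N}$. It then factors and evaluates these constants, passes to Frattini quotients, and classifies the elementary abelian **T**-slices, which are analogues of **B**-groups. Calderón ([4]) has since extended the method of **B**-groups to Green biset functors with split semisimple commutative evaluations. For the slice Burnside functor, that description is again in terms of **T**-slices.

The proof given here needs no formula for the idempotents, no Möbius function, no reduction to elementary abelian groups, and neither **B**-groups nor **T**-slices. The *type* of a slice $(T,S)$ records whether $S\neq T$ and whether $S$ is noncyclic. An orbit count shows that deflation by a central subgroup of order $p$ involves exactly the slices whose type does not change. This one fact both produces the six ideals and, applied to a common cover of two slices, shows that there are no others.

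Several ingredients have precedents. Encoding an ideal by a family of slices comes from [7], Theorem 7.1. Complements are used to compute deflation in [1], Section 5.6, and in [7], Proposition 5.6. The nonvanishing criterion in our Proposition 4.3 corresponds to the case $|N|=p$ of [7], Remark 6.3. Inflating to a direct product and then deflating occurs in [7], Proposition 8.5, and in [4]. The simplification lies in the direct count (4.3) and in the choice of cover in Proposition 5.4. No result of [7] is assumed.

Sections 2 and 3 fix the setting. Section 4 computes the biset operations on marks. Section 5 proves the theorem, and Section 6 recovers its application to minimal groups.

## 2. Definitions and preliminaries

Throughout, $\mathbb K$ is a field of characteristic zero, $p$ is a prime, and **all groups are finite $p$-groups**. We write $H^g=g^{-1}Hg$, and $H_x$ for the stabilizer in $H$ of a point $x$.

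**Remark 2.1.** We use three elementary facts about a $p$-group $P$.

- Every nontrivial normal subgroup of $P$ contains a central subgroup of $P$ of order $p$.
- Every proper subgroup of $P$ lies in the kernel of a surjection $P\to C_p$.
- $|\mathrm{Hom}(P,C_p)|=p$ if and only if $P$ is cyclic and nontrivial. Indeed, both conditions say that $P$ has exactly one maximal subgroup.

**Remark 2.2.** Our terminology for biset functors is that of [1]. Every transitive biset is a composite of a restriction, a deflation, an isomorphism, an inflation and an induction ([1], Lemma 2.3.26). By Remark 2.1, a deflation is, up to isomorphisms, a composite of deflations by central subgroups of order $p$. So a family of subspaces of a $p$-biset functor is a subfunctor if and only if it is stable under:

- pullback $\alpha^*$ along group homomorphisms $\alpha$, which covers restriction, inflation and isomorphisms;
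- induction;
- deflation by central subgroups of order $p$.

**Definition 2.3.** A *slice* is a pair of groups $(T,S)$ with $S\le T$. It is a slice *of $G$* if $T\le G$. We write $(T,S)\twoheadrightarrow(V,U)$ if some surjective homomorphism $T\to V$ maps $S$ onto $U$.

The *type* of $(T,S)$ is the subset $\tau(T,S)$ of $\{1,2\}$ given by

$$1\in\tau(T,S)\iff S\ne T,\qquad\quad 2\in\tau(T,S)\iff S\text{ is noncyclic}.$$

**Remark 2.4.** If $(T,S)\twoheadrightarrow(V,U)$, then $\tau(V,U)\subseteq\tau(T,S)$. All four types occur:

| slice | $(1,1)$ | $(C_p,1)$ | $(C_p^2,C_p^2)$ | $(C_p^3,C_p^2)$ |
|---|---|---|---|---|
| type | $\emptyset$ | $\{1\}$ | $\{2\}$ | $\{1,2\}$ |

## 3. Review of the slice Burnside functor

The functor and its marks are due to Bouc ([2]).

**Definition 3.1.** The abelian group $\Xi(G)$ is generated by the isomorphism classes of morphisms $f:X\to Y$ of finite $G$-sets, with relations

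$$[X_1\sqcup X_2\xrightarrow{f}Y]=[X_1\to f(X_1)]+[X_2\to f(X_2)].$$

An $(H,G)$-biset $W$ acts by $f\mapsto W\times_Gf$. In particular, deflation by $N$ sends $f$ to the induced map $N\backslash X\to N\backslash Y$. The cartesian product gives a commutative ring structure on $\Xi(G)$, and products $\Xi(G)\times\Xi(H)\to\Xi(G\times H)$ which make $\Xi$ a Green biset functor ([2], Theorem 3.9). We denote by $\mathbb K\Xi_p$ the functor $G\mapsto\mathbb K\Xi(G)=\mathbb K\otimes_{\mathbb Z}\Xi(G)$ on $p$-groups.

**Remark 3.2.** Let $\mathrm{pr}_1,\mathrm{pr}_2$ be the projections of $G\times H$, and let $\Delta:G\to G\times G$ be the diagonal. Directly from the definitions, the two products are related by

$$a\times b=\mathrm{pr}_1^*(a)\cdot\mathrm{pr}_2^*(b),\qquad a\cdot b=\Delta^*(a\times b).$$

Hence the left, right and two-sided ideals of $\mathbb K\Xi_p$ coincide. A subfunctor $F$ is an ideal exactly when each $F(G)$ is an ideal of the ring $\mathbb K\Xi(G)$.

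**Notation 3.3.** The *mark* of $f:X\to Y$ at a slice $(T,S)$ of $G$ is

$$\phi_{T,S}(f)=|\{x\in X^S\mid f(x)\in Y^T\}|.$$

It respects the defining relations and the product, so it gives an algebra homomorphism $\phi_{T,S}:\mathbb K\Xi(G)\to\mathbb K$. This depends only on the conjugacy class of $(T,S)$.

**Proposition 3.4** ([2], Corollary 4.7). *The marks identify $\mathbb K\Xi(G)$ with the algebra of $\mathbb K$-valued functions on the conjugacy classes of slices of $G$.*

**Proof.** Splitting $X$ into orbits shows that $\mathbb K\Xi(G)$ is spanned by the projections $G/S\to G/T$, one for each class of slices. The mark of this projection at $(V,U)$ counts the cosets $gS$ with $U^g\le S$ and $V^g\le T$. When the classes are ordered by $|T||S|$, the square matrix of marks is triangular with nonzero diagonal. So the spanning set is sent to a basis. $\square$

**Notation 3.5.** Let $\xi^G_{T,S}\in\mathbb K\Xi(G)$ be the idempotent whose mark is $1$ at the conjugates of $(T,S)$ and $0$ elsewhere. Let $\mathbb E_{T,S}$ be the ideal of $\mathbb K\Xi_p$ generated by $\xi^T_{T,S}$.

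Since $u\cdot\xi^G_{T,S}=\phi_{T,S}(u)\,\xi^G_{T,S}$, every ideal $F$ satisfies

$$\xi^G_{T,S}\in F(G)\iff \phi_{T,S}(u)\ne0\ \text{ for some }u\in F(G).\tag{3.1}$$

## 4. Effect of biset operations on marks

**Proposition 4.1.** *If $\alpha:H\to G$ is a homomorphism, $(T,S)$ is a slice of $H$ and $u\in\mathbb K\Xi(G)$, then*

$$\phi_{T,S}(\alpha^*u)=\phi_{\alpha(T),\alpha(S)}(u).\tag{4.1}$$

*If $H\le G$, $(T,S)$ is a slice of $G$ and $u\in\mathbb K\Xi(H)$, then*

$$\phi_{T,S}(\mathrm{Ind}_H^Gu)=\sum_{gH\in G/H,\ T^g\le H}\phi_{T^g,S^g}(u).\tag{4.2}$$

**Proof.** We may take $u$ to be a morphism $f:X\to Y$. Then (4.1) is clear. A point $(g,x)$ of $G\times_HX$ is fixed by $S$ and has image fixed by $T$ exactly when $T^g\le H$, $x\in X^{S^g}$ and $f(x)\in Y^{T^g}$. This gives (4.2). $\square$

**Notation 4.2.** Let $N$ be a central subgroup of $G$ of order $p$, and denote images in $G/N$ by bars. Fix a slice $(T,H)$ of $G$ with $N\le H$. A *lift* of $(\bar T,\bar H)$ is a slice $(V,U)$ of $G$ with $VN=T$ and $UN=H$. Since $|N|=p$, the lifts are

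$$(T,H),\qquad (T,C),\qquad (D,C),$$

where $C$ runs through the complements to $N$ in $H$, and $D$ through the complements to $N$ in $T$ that contain $C$. Let $c$ be the number of such $C$, and let $d_C$ be the number of such $D$ for a given $C$.

**Proposition 4.3.** *With this notation,*

$$\phi_{\bar T,\bar H}\circ\mathrm{Def}^G_{G/N}=\Big(1-\frac cp\Big)\phi_{T,H}+\sum_C\frac{1-d_C}{p}\,\phi_{T,C}+\sum_{(D,C)}\frac1p\,\phi_{D,C}.\tag{4.3}$$

*Lifts that are conjugate in $T$ have the same coefficient. The coefficient of a lift is nonzero if and only if that lift has the same type as $(\bar T,\bar H)$.*

**Proof.** On a morphism $f:X\to Y$, the left side counts the $H$-stable orbits $Nx$ for which $Nf(x)$ is $T$-stable. These conditions say that $(T_{f(x)},H_x)$ is a lift. Since $C$ is maximal in $H$ and $D$ is maximal in $T$, the points $x$ concerned are counted as follows.

| $(T_{f(x)},H_x)$ | number of points $x$ | size of $Nx$ |
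|---|---|---|
| $(T,H)$ | $\phi_{T,H}(f)$ | $1$ |
| $(T,C)$ | $\phi_{T,C}(f)-\phi_{T,H}(f)$ | $p$ |
| $(D,C)$ | $\phi_{D,C}(f)-\phi_{T,C}(f)$ | $p$ |

In the last row, the difference counts the $x\in X^C$ with $T_{f(x)}=D$, and for these $H_x\le H\cap D=C$. Dividing by the orbit sizes and summing gives (4.3). Conjugation in $T$ preserves the three kinds of lifts and the numbers $d_C$, so it preserves the coefficients.

For the last assertion, let $N\le L\le G$. As $N$ is central, taking kernels is a bijection from the retractions $L\to N$ to the complements to $N$ in $L$. If one retraction exists, the retractions are its products with the homomorphisms $L\to N$ trivial on $N$. Thus

$$c\in\big\{0,\ |\mathrm{Hom}(\bar H,N)|\big\},\qquad d_C\in\big\{0,\ |\{\lambda\in\mathrm{Hom}(T,N)\mid\lambda(H)=1\}|\big\}.$$

We now consider the three kinds of lifts, using Remark 2.1.

- The types of $(T,H)$ and $(\bar T,\bar H)$ differ exactly when $\bar H$ is cyclic and $H$ is not. In that case $\bar H\neq1$, and a preimage of a generator of $\bar H$ generates a complement, so $c=p$. Conversely, if $c=p$, then $H\cong N\times\bar H$ with $\bar H$ cyclic and nontrivial, so the types differ.
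- We have $C\cong\bar H$ and $C\ne T$. So the types of $(T,C)$ and $(\bar T,\bar H)$ differ exactly when $H=T$. If $H=T$, then $D=C$ is the only choice and $d_C=1$. If $H\ne T$, some nontrivial $\lambda:T\to N$ is trivial on $H$, and $d_C\neq1$.
- The slice $(D,C)$ is isomorphic to $(\bar T,\bar H)$, and its coefficient is $1/p$. $\square$

## 5. The ideals of $\mathbb K\Xi_p$

**Notation 5.1.** A set $\mathcal U$ of types is *closed* if $t\in\mathcal U$ and $t\subseteq t'\subseteq\{1,2\}$ imply $t'\in\mathcal U$. For such a set, let

$$F_{\mathcal U}(G)=\{u\in\mathbb K\Xi(G)\mid\phi_{T,S}(u)=0\text{ whenever }\tau(T,S)\notin\mathcal U\}=\sum_{\tau(T,S)\in\mathcal U}\mathbb K\,\xi^G_{T,S}.$$

For an ideal $F$, let $\mathcal A_F$ be the family of slices $(T,S)$ with $\xi^T_{T,S}\in F(T)$.

**Proposition 5.2.** *If $\mathcal U$ is closed, then $F_{\mathcal U}$ is an ideal of $\mathbb K\Xi_p$.*

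**Proof.** Each $F_{\mathcal U}(G)$ is an ideal of $\mathbb K\Xi(G)$. Each of the formulas (4.1), (4.2) and (4.3) expresses a mark of the image of $u$, at a slice of type $t$, as a combination of marks of $u$ at slices whose types are contained in $t$. If $t\notin\mathcal U$, none of these types is in $\mathcal U$. So $F_{\mathcal U}$ is stable under the operations of Remark 2.2, and Remark 3.2 applies. $\square$

**Lemma 5.3.** *Let $F$ be an ideal of $\mathbb K\Xi_p$.*

1. *For a slice $(T,S)$ of $G$, we have $\xi^G_{T,S}\in F(G)$ if and only if $(T,S)\in\mathcal A_F$.*
2. *If $(B,A)\twoheadrightarrow(T,S)$ and $(T,S)\in\mathcal A_F$, then $(B,A)\in\mathcal A_F$.*
3. *If $(B,A)\twoheadrightarrow(V,U)$, these two slices have the same type, and $(B,A)\in\mathcal A_F$, then $(V,U)\in\mathcal A_F$.*

**Proof.** In each case we exhibit a nonzero mark and apply (3.1).

1. By (4.1), the mark of $\mathrm{Res}^G_T\,\xi^G_{T,S}$ at $(T,S)$ is $1$. By (4.2), the mark of $\mathrm{Ind}_T^G\,\xi^T_{T,S}$ at $(T,S)$ is a sum of zeros and ones, in which the trivial coset contributes $1$.

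2. Let $\alpha:B\to T$ be the given surjection. By (4.1), the mark of $\alpha^*\xi^T_{T,S}$ at $(B,A)$ is $1$.

3. We use induction on the order of the kernel of $B\to V$. If the kernel is trivial, apply Assertion 2 to the inverse map. Otherwise it contains a central subgroup $N$ of $B$ of order $p$, and
$$(B,A)\twoheadrightarrow(\bar B,\bar A)\twoheadrightarrow(V,U).$$
By Remark 2.4, all three slices have the same type. Apply Proposition 4.3 with $G=T=B$ and $H=AN$. The lift $(B,A)$ has a nonzero coefficient $a$, and
$$\phi_{\bar B,\bar A}\big(\mathrm{Def}^B_{B/N}\,\xi^B_{B,A}\big)=ka\ne0,$$
where $k\ge1$ is the number of lifts conjugate to $(B,A)$. Hence $(\bar B,\bar A)\in\mathcal A_F$, and the induction hypothesis applies. $\square$

**Proposition 5.4.** *Let $F$ be an ideal of $\mathbb K\Xi_p$. If $(T,S)\in\mathcal A_F$ and $\tau(T,S)\subseteq\tau(V,U)$, then $(V,U)\in\mathcal A_F$.*

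**Proof.** Define a slice $(B,A)$ of $T\times V$ as follows.

- If $U$ is cyclic, then so is $S$. Set $A=\langle(s,w)\rangle$, where $S=\langle s\rangle$ and $U=\langle w\rangle$. Otherwise set $A=S\times U$.
- If $U=V$, then $S=T$. Set $B=A$. Otherwise set $B=T\times V$.

The two projections give $(B,A)\twoheadrightarrow(T,S)$ and $(B,A)\twoheadrightarrow(V,U)$. By construction $\tau(B,A)\subseteq\tau(V,U)$, so these types are equal by Remark 2.4. Now Lemma 5.3(2) gives $(B,A)\in\mathcal A_F$, and Lemma 5.3(3) gives $(V,U)\in\mathcal A_F$. $\square$

**Theorem 5.5** (Tounkara, [7], Theorem 8.9). *The functor $\mathbb K\Xi_p$ has exactly six ideals. They form the lattice*

$$
\begin{array}{ccccc}
&&\mathbb K\Xi_p&&\\
&&|&&\\
&&\mathfrak J_4&&\\
&\diagup&&\diagdown&\\
\mathfrak J_1&&&&\mathfrak J_2\\
&\diagdown&&\diagup&\\
&&\mathfrak J_3&&\\
&&|&&\\
&&0&&
\end{array}
$$

*in which*

$$\mathbb K\Xi_p=\mathbb E_{1,1},\qquad\mathfrak J_1=\mathbb E_{C_p,1},\qquad\mathfrak J_2=\mathbb E_{C_p^2,C_p^2},$$

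$$\mathfrak J_3=\mathbb E_{C_p^3,C_p^2}=\mathfrak J_1\cap\mathfrak J_2,\qquad\mathfrak J_4=\mathfrak J_1+\mathfrak J_2.$$

*The corresponding families of slices are:*

1. $\mathcal A_{\mathfrak J_1}=\{(T,S)\mid S\ne T\}$;
2. $\mathcal A_{\mathfrak J_2}=\{(T,S)\mid S\text{ noncyclic}\}$;
3. $\mathcal A_{\mathfrak J_3}=\{(T,S)\mid S\ne T,\ S\text{ noncyclic}\}$.

**Proof.** Let $F$ be an ideal, and let $\mathcal U$ be the set of types of the members of $\mathcal A_F$. Since all four types occur, Proposition 5.4 shows that $\mathcal U$ is closed and that $\mathcal A_F$ consists of all slices with type in $\mathcal U$. By Proposition 3.4, the ideal $F(G)$ is spanned by the idempotents $\xi^G_{T,S}$ it contains. So $F=F_{\mathcal U}$, by Lemma 5.3(1).

Conversely, every closed set gives an ideal by Proposition 5.2, and distinct closed sets give distinct ideals. Thus $\mathcal U\mapsto F_{\mathcal U}$ is a bijection from closed sets to ideals. It takes unions to sums and intersections to intersections. The ideal $\mathbb E_{T,S}$ corresponds to the smallest closed set containing $\tau(T,S)$, namely $\{t\mid t\supseteq\tau(T,S)\}$.

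There are six closed sets: the empty set, the set of all types, and

$$\{t\mid 1\in t\},\qquad\{t\mid 2\in t\},\qquad\big\{\{1,2\}\big\},\qquad\{t\mid t\neq\emptyset\}.$$

The last four give $\mathfrak J_1,\mathfrak J_2,\mathfrak J_3,\mathfrak J_4$ respectively. The generators are read off from the table in Remark 2.4. $\square$

**Remark 5.6.** In Proposition 5.4, the common cover cannot be replaced by a common quotient. The slices $(C_p^3,C_p^2)$ and $(C_{p^2}\times C_p,C_p^2)$ both have type $\{1,2\}$, but they have no common quotient of that type. Compare [6], Remark 2.2, which shows that a slice need not have a largest quotient **T**-slice.

## 6. The counterexample

A *minimal group* for a nonzero functor is a group of least order at which the functor does not vanish. Bouc conjectured that the minimal groups of a simple module over a Green biset functor are all isomorphic. Romero ([5]) disproved this, and Tounkara obtained the following further counterexample.

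**Corollary 6.1** ([7], Section 9). *The $\mathbb K\Xi_p$-module $\mathfrak J_3$ is simple. Its minimal groups are the groups of order $p^3$ that contain a copy of $C_p^2$. They include both $C_p^3$ and $C_{p^2}\times C_p$.*

**Proof.** A submodule of $\mathfrak J_3$ is an ideal, so simplicity follows from Theorem 5.5. By the same theorem and Lemma 5.3(1), we have $\mathfrak J_3(G)\ne0$ if and only if $G$ has a proper noncyclic subgroup. This forces $|G|\ge p^3$, and when $|G|=p^3$ such a subgroup is isomorphic to $C_p^2$. $\square$
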